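# Quantitative lopsidependence: the Moser–Tardos algorithm beyond the cluster-expansion, Shearer and intersection bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a convergence criterion for the Moser–Tardos algorithm in which each edge of the dependency graph is weighted by the probability that two resamplings cannot be exchanged. It contains the criteria of Pegden, of Kolipaka and Szegedy, and of He, Li and Sun, and can exceed them by a factor of order $\log d$ in degree $d$. We deduce an intersection local lemma that uses all edges instead of a matching, and much larger gaps above Shearer's bound on lattices. We also disprove the conjecture that the algorithm, with arbitrary selection rules, is efficient throughout the region of the variable local lemma.

## 1. Setting and previous results

Let $(A_a)_{a\in V}$ be finitely many events in a finite product of probability spaces. The event $A_a$ is determined by the variables in $\mathrm{vbl}(a)$ and has probability $p_a>0$. Let $G$ be a graph on $V$ in which events sharing a variable are adjacent, and let $\Gamma^+(a)$ be the closed neighbourhood of $a$.

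The Moser–Tardos algorithm [MT] samples all variables. While some event holds (is *violated*), it selects one by an arbitrary rule and resamples its variables.

For a vector $r\ge0$ put
$$Z_S(r)=\sum_{I\subseteq S\text{ independent}}\ \prod_{a\in I}(-r_a).$$
Call $r$ *Shearer on $S$* if $Z_T(r)>0$ for all $T\subseteq S$. The best previous convergence results are the following.

* **Pegden [P]**, making a theorem of [BFPS] algorithmic, proved that $A_a$ is resampled at most $\mu_a$ times in expectation if positive numbers $\mu_a$ satisfy
$$p_a\le \frac{\mu_a}{Y(\Gamma^+(a))}\quad\text{for all }a,\qquad\text{where } Y(T)=\sum_{I\subseteq T\text{ independent}}\ \prod_{b\in I}\mu_b.$$
* **Kolipaka and Szegedy [KS]** proved the bound $Z_{V-a}(p)/Z_V(p)-1$ under the weaker hypothesis that $p$ is Shearer on $V$.
* **He, Li and Sun [HLS]** went beyond Shearer's bound. For a matching of $G$, subtract $\mathbb P(A_a\cap A_b)^2/17$ from $p_a$ and $p_b$ for each matched pair $ab$. It suffices that the reduced vector be Shearer. They identify the restriction to matchings as the reason their gain is weak.
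* **Harris [H]** gave a criterion for atomic events that can also exceed Shearer's. **Achlioptas, Iliopoulos and Sinclair [AIS]** gave one based on worst-case charges, for particular selection rules. These two are of a different kind, and I do not claim to subsume them.

The probability vectors for which every variable-generated system on $G$ is satisfiable can form a region strictly larger than Shearer's [HLLWX]. A conjecture of Szegedy [Sz], as formulated in [HLS] with arbitrary selection rules, says that the algorithm is efficient on this whole region.

## 2. Results

Let $a\sim b$. Call assignments $y\in A_a$ to $\mathrm{vbl}(a)$ and $y'\in A_b$ to $\mathrm{vbl}(b)$ *exchangeable* if they remain in $A_a$ and $A_b$ after swapping their values on the shared variables. Define
$$\beta_{ab}=\mathbb P(y,y'\text{ are not exchangeable}),$$
where $y$ and $y'$ are independent samples conditioned on $A_a$ and $A_b$ respectively.

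Events that are not lopsidependent in the sense of [MT] have $\beta_{ab}=0$. Conditioning on the unshared variables $X$ gives
$$p_ap_b(1-\beta_{ab})=\mathbb E\big[\mathbb P(A_a\cap A_b\mid X)^2\big]\ \ge\ \mathbb P(A_a\cap A_b)^2. \tag{1}$$

Below, $N_a$ is a random variable, defined in Section 3, that bounds the number of resamplings of $A_a$ under every selection rule.

**Theorem 1 (main criterion).** Choose symmetric edge weights with $\sqrt{\beta_{ab}}\le\kappa_{ab}\le1$, and put $\Gamma^+_\tau(a)=\{a\}\cup\{b\sim a:\kappa_{ab}>\tau\}$. Suppose $\zeta:2^V\to(0,\infty)$ satisfies
$$\zeta(S-a)-\zeta(S)\ \ge\ p_a\int_0^1\zeta\big(S\setminus\Gamma^+_\tau(a)\big)\,d\tau\qquad\text{for all }a\in S\subseteq V. \tag{2}$$
Then for all $a$ and $k\ge1$,
$$\mathbb P(N_a\ge k)\le\Big(1-\frac{\zeta(V)}{\zeta(V-a)}\Big)^k,\qquad \mathbb E N_a\le\frac{\zeta(V-a)}{\zeta(V)}-1.$$

With $\kappa\equiv1$, the choice $\zeta(S)=Y(V\setminus S)$ gives Pegden's theorem (see the end of Section 4), and $\zeta(S)=Z_S(p)$ gives that of Kolipaka and Szegedy. Weights in $\{0,1\}$ give the lopsided versions. The gain comes from intermediate weights.

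**Corollary 2.** Suppose $G$ has maximum degree at most $d$, and $\beta_{ab}\le\kappa^2$ on every edge, where $0\le\kappa\le1$. If $0<x<1$ and
$$p_a\big(1-\kappa+\kappa(1-x)^{-d}\big)\le x\quad\text{for all }a,$$
then $\mathbb E N_a\le x/(1-x)$.

Section 3 gives an example in which this permits probabilities of order $(\log d)/d$, whereas the criteria of [P], [KS] and [HLS] require $O(1/d)$.

**Theorem 3 (intersection lemma for all edges).** Choose symmetric edge weights $0\le w_{ab}\le p_ap_b(1-\beta_{ab})$. Put
$$P_a=\sum_{b\sim a:\,w_{ab}>0}p_b,\qquad q_a=p_a-\frac{\sum_{b\sim a}w_{ab}}{5(1+P_a)}.$$

1. If $q$ is Shearer on $V$, then $\mathbb E N_a\le Z_{V-a}(q)/Z_V(q)-1$.
2. If $(1+\varepsilon)q$ is Shearer on $V$, then $\mathbb E N_a\le1/\varepsilon$.
3. Pegden's conclusion $\mathbb E N_a\le\mu_a$ holds whenever, for all $a$,
$$p_a-\frac{\sum_{b\sim a}\mathbb P(A_a\cap A_b)^2}{5\big(1+\sum_{b\sim a}p_b\big)}\ \le\ \frac{\mu_a}{Y(\Gamma^+(a))}.$$

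By (1), weights supported on a matching give the criterion of [HLS] with $1/10$ in place of $1/17$.

The quadratic order of the discount in part 1 is optimal. For two identical events of probability $p$, the first can be resampled $p/(1-p)$ times in expectation, and the bound reads $q/(1-2q)$. So no discount larger than $p^2$ is valid there.

Next let $\mathbb L$ be an infinite connected triangle-free $d$-regular graph whose automorphisms act transitively on directed edges. Let $p_c$ be the supremum of the constants that are Shearer on every finite subset of $\mathbb L$.

**Theorem 4 (lattices).** Suppose $3\le d\le6$ and
$$e^{0.014d}\,(d-1)^{d-1}/d^d\le p_c\le0.16. \tag{3}$$
Put $g=2\cdot10^{-6}\,d\,p_c^4$. If $G$ is a finite subgraph of $\mathbb L$ and all $p_a\le p_c+g$, then $\mathbb E N_a\le8/g$.

The table uses the same numerical estimates of $p_c$ as [HLS]. All three satisfy (3).

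| Lattice | $p_c$ | Gap in [HLS] | Gap $g$ |
|---|---|---|---|
| square | 0.1193 | $1.858\cdot10^{-22}$ | $1.6\cdot10^{-9}$ |
| hexagonal | 0.1547 | $2.597\cdot10^{-25}$ | $3.4\cdot10^{-9}$ |
| simple cubic | 0.0744 | $7.445\cdot10^{-23}$ | $3.6\cdot10^{-10}$ |

Finally, no criterion valid for all selection rules can come within a constant factor of the variable local lemma.

**Theorem 5.** For every integer $K\ge1$ there are graphs $G_n$, with $O_K(n)$ vertices and maximum degree $O_K(1)$, and probability vectors $p$ such that:

1. every variable-generated system on $G_n$ with probabilities at most $Kp$ is satisfiable;
2. for some system on $G_n$ with probabilities $p$, the algorithm that always resamples the violated event of least index takes $\Omega_K(2^n)$ expected steps.

This disproves the conjecture as formulated in [HLS]. It leaves open whether some well-chosen selection rule is always efficient.

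## 3. The main criterion

We use the resampling table of [MT]. Exchanging consecutive resamplings of dependent events is an idea of [HLS], and the trees below follow the usual recursion for the independence polynomial [SS]. The new step is a normal form that exploits exchanges on all edges at once.

**Notation.** Given $a\in S$, list the neighbours of $a$ in $S$ as $b_1,\dots,b_m$ so that $\kappa_i:=\kappa_{ab_i}$ is nondecreasing, with a fixed rule for ties. Put
$$S_0=S\setminus\Gamma^+(a),\qquad S_i=S_0\cup\{b_1,\dots,b_i\},\qquad\text{so that }S_m=S-a.$$
With $\kappa_0=0$ and $\kappa_{m+1}=1$, we have $S\setminus\Gamma^+_\tau(a)=S_i$ for $\kappa_i\le\tau<\kappa_{i+1}$. Hence, for any set function $\zeta$,
$$\int_0^1\zeta\big(S\setminus\Gamma^+_\tau(a)\big)\,d\tau=\zeta(S_m)+\sum_{i=1}^m\kappa_i\big(\zeta(S_{i-1})-\zeta(S_i)\big). \tag{4}$$

**Words.** Give each variable an infinite stack of independent samples. A word over $V$ is executed from left to right. The letter $a$ removes the top entry of each stack in $\mathrm{vbl}(a)$, and these entries form its *reading*. The word is *legal* if every letter reads an assignment in its own event.

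If the algorithm uses the tops of the stacks as its current values, then its sequence of resamplings is legal. Define $N_a$ as the supremum of the number of letters $a$ in a legal word.

Rearranging a prefix of a word does not change later readings. Transposing two consecutive distinct letters swaps their readings on the shared variables and changes nothing else. So a transposition preserves legality if the two letters are nonadjacent in $G$ or have exchangeable readings.

**Trees.** Define $(S,a)$-trees by recursion on $|S|$. Such a tree has a root labelled $a$ and, for each $i=1,\dots,m$, a finite, possibly empty, list of $(S_i,b_i)$-trees. The roots of these trees are the children of the root. The word of the tree is
$$\sigma_m\sigma_{m-1}\cdots\sigma_1\,a,$$
where $\sigma_i$ concatenates the words in the $i$th list.

In this word each non-leaf node is immediately preceded by one of its children, its *last child*. Given the stacks at the start of the word, call the tree *tight* if its word is legal and no node has a reading exchangeable with that of its last child.

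**Lemma 6.** For any stacks and any $a\in S$, every legal word over $S$ can be rearranged into a legal word consisting of the words of successive tight $(S,a)$-trees, followed by a word over $S-a$.

*Proof.* Use induction on $|S|$, and then on the number of letters $a$. If there is no $a$, there is nothing to prove. Otherwise choose a legal rearrangement $\sigma a\sigma'$ in which the first $a$ is as early as possible.

The prefix $\sigma$ is a word over $S_m$. Apply the induction hypothesis to it with $(S_m,b_m)$. Then apply it to the leftover word and the remaining stacks with $(S_{m-1},b_{m-1})$, and so on. This rearranges $\sigma$ legally into $\sigma_m\cdots\sigma_1\sigma_0$. Here $\sigma_i$ is made of tight $(S_i,b_i)$-trees for $i\ge1$, and $\sigma_0$ is a word over $S_0$.

By minimality, $a$ cannot legally be transposed with the preceding letter. So $\sigma_0$ is empty, and the reading of the preceding letter, if there is one, is not exchangeable with that of $a$. Thus $\sigma_m\cdots\sigma_1a$ is the word of a tight $(S,a)$-tree. Apply the inner induction to $\sigma'$ and the remaining stacks. ∎

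**Proof of Theorem 1.** The weight of a tree is the product of $p_b$ over its nodes and of $\kappa_{bc}$ over its edges joining a node to its last child.

We first show that a fixed tree is tight with probability at most its weight. Its nodes read disjoint sets of entries. So its word is legal with probability $\prod p_b$, and given legality, the readings are independent samples conditioned on their events.

The last-child edges form disjoint paths, so they split into two matchings $M_1,M_2$. Let $E_j$ be the event that no pair in $M_j$ is exchangeable. Given legality, $\mathbb P(E_j)=\prod_{e\in M_j}\beta_e$. Therefore
$$\mathbb P(E_1\cap E_2)\le\sqrt{\mathbb P(E_1)\mathbb P(E_2)}\le\prod_{e\in M_1\cup M_2}\kappa_e,$$
as required.

Let $x(S,a)$ be the total weight of all $(S,a)$-trees. Successive trees read disjoint entries, so Lemma 6 and a union bound give $\mathbb P(N_a\ge k)\le x(V,a)^k$. It remains to prove, by induction on $|S|$, that
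$$x(S,a)\le1-\zeta(S)/\zeta(S-a).$$

By induction, the total weight of all lists of $(S_i,b_i)$-trees is
$$h_i=\frac1{1-x(S_i,b_i)},\qquad 1\le h_i\le\frac{\zeta(S_{i-1})}{\zeta(S_i)}.$$
The last child of the root lies in the nonempty list of least index. Hence
$$x(S,a)=p_a\Big(1+\sum_i\kappa_i(h_i-1)\prod_{j>i}h_j\Big)
\le\frac{p_a}{\zeta(S_m)}\Big(\zeta(S_m)+\sum_i\kappa_i\big(\zeta(S_{i-1})-\zeta(S_i)\big)\Big).$$
By (4) and (2), this is at most $1-\zeta(S)/\zeta(S-a)$. Summing the tail bound over $k$ gives the bound on $\mathbb E N_a$. ∎

**Proof of Corollary 2.** Take $\kappa_{ab}=\kappa$ and $\zeta(S)=(1-x)^{|S|}$. ∎

**Example.** Orient the edges of any $d$-regular graph independently and uniformly, with $d$ large. Let $A_v$ be the event that the in-degree of $v$ reaches a threshold, chosen so that $p=(\frac15+o(1))(\ln d)/d$.

Let $s_e=1$ if $e$ points into $v$, and $s_e=-1$ otherwise. By monotonicity, the probability given $A_v$ that reversing $e$ destroys $A_v$ equals $\mathbb E[s_e\mid A_v]$. Symmetry and Jensen's inequality give $\exp(\theta d\,\mathbb E[s_e\mid A_v])\le e^{d\theta^2/2}/p$ for all $\theta>0$. So this probability is at most $\sqrt{2\ln(1/p)/d}$, and $\beta_{uv}$ is at most twice that. Corollary 2 now applies with $\kappa=d^{-1/4+o(1)}$ and $x=0.21(\ln d)/d$.

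In contrast, suppose $r$ is Shearer on $V$. Telescoping (5) below gives
$$Z_{V\setminus\Gamma^+(a)}\ge Z_V+\sum_{b\in\Gamma^+(a)}r_bZ_{V\setminus\Gamma^+(b)}.$$
At a vertex $a$ minimising the left side, this forces $\sum_{b\in\Gamma^+(a)}r_b<1$. So the criteria of [P], [KS] and [HLS] require $p=O(1/d)$. Passing to the lopsidependency graph does not help, since all adjacent events here are lopsidependent.

## 4. The intersection lemma

We use the standard identities
$$Z_S=Z_{S-a}-r_aZ_{S_0},\qquad \xi(S,a):=1-\frac{Z_S}{Z_{S-a}}=r_a\prod_{i=1}^m\frac1{1-\xi(S_i,b_i)}. \tag{5}$$
By induction, decreasing a Shearer vector keeps it Shearer. On Shearer vectors, $\xi$ is nondecreasing and $Z$ is nonincreasing in both $r$ and $S$.

**Proof of Theorem 3.** Put
$$\kappa_{ab}=1-\frac{w_{ab}}{2p_ap_b}\ge\sqrt{\beta_{ab}},\qquad \eta_{ab}=\frac{w_{ab}}{5(1+P_a)},\qquad q^S_a=p_a-\sum_{b\in S,\ b\sim a}\eta_{ab}.$$
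Then $q^V=q$, and $\frac45p\le q^S\le p$ because $w_{ab}\le p_ap_b$. We verify (2) for $\zeta(S)=Z_S(q^S)$.

Suppose $r=q^S$ is Shearer on $S$, and let $a\in S$. Write $Z_T=Z_T(r)$, and define
$$\Delta=p_a\int_0^1\big(Z_{S_0}-Z_{S\setminus\Gamma^+_\tau(a)}\big)\,d\tau,\qquad
L=\sum_i\eta_{b_ia}Z_{S\setminus\Gamma^+(b_i)},\qquad L'=Z_{S_0}\sum_i\eta_{ab_i}.$$
We bound $\Delta$ from below in two ways, using $p_a(1-\kappa_i)r_{b_i}\ge\frac25w_{ab_i}$.

First, by (4), (5) and monotonicity,
$$\Delta=\sum_ip_a(1-\kappa_i)r_{b_i}Z_{S_i\setminus\Gamma^+(b_i)}\ge\frac25\sum_iw_{ab_i}Z_{S\setminus\Gamma^+(b_i)}\ge2L.$$

Second, for $\tau<1$ let $J_\tau=\{b_i:\kappa_i\le\tau\}$ and $R_\tau=\sum_{b\in J_\tau}r_b\le P_a$. Telescoping (5) gives $Z_{S_0}-Z_{S_0\cup J_\tau}\ge R_\tau Z_{S_0\cup J_\tau}$. So this difference is at least $Z_{S_0}R_\tau/(1+P_a)$. Integrating over $\tau$,
$$\Delta\ge\frac{Z_{S_0}}{1+P_a}\sum_ip_a(1-\kappa_i)r_{b_i}\ge2L'.$$

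Thus $\Delta\ge L+L'$. Since $Z_{S-a}-Z_S=p_aZ_{S_0}-L'$, we obtain
$$Z_{S-a}-L\ \ge\ Z_S+p_a\int_0^1Z_{S\setminus\Gamma^+_\tau(a)}\,d\tau\ >0. \tag{6}$$

Now move linearly from $q^S$ to $q^{S-a}$ in unit time. On $S-a$ this raises each coordinate $b_i$ by $\eta_{b_ia}$. While the vector is Shearer on $S-a$, monotonicity shows that the derivative of $Z_{S-a}$ is at least $-L$. Hence every $Z_T$ with $T\subseteq S-a$ stays at least the positive number $Z_{S-a}(r)-L$. By continuity, $q^{S-a}$ is Shearer on $S-a$, and $\zeta(S-a)\ge Z_{S-a}(r)-L$.

By downward induction from $V$, every $q^S$ is Shearer on $S$. For $T\subseteq S$ we have $q^T\ge q^S$, and so $Z_T(q^S)\ge\zeta(T)$. Thus (6) implies (2). Since $\zeta(V)=Z_V(q)$ and $\zeta(V-a)\le Z_{V-a}(q)$, Theorem 1 proves part 1.

For part 2, multiply only $q_a$ by $1+\varepsilon$. The resulting vector is Shearer, so $Z_V(q)-\varepsilon\big(Z_{V-a}(q)-Z_V(q)\big)>0$. Now apply part 1.

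For part 3, take $w_{ab}=\mathbb P(A_a\cap A_b)^2$, so that $q_aY(\Gamma^+(a))\le\mu_a$. Following [HV], put $\zeta_0(S)=Y(V\setminus S)$. With $T=V\setminus S$, submultiplicativity of $Y$ gives
$$\zeta_0(S-a)-\zeta_0(S)=\mu_aY\big(T\setminus\Gamma^+(a)\big)\ge q_aY\big(T\cup\Gamma^+(a)\big)=q_a\zeta_0(S_0).$$
Induction using (5) gives $\xi(S,a)\le1-\zeta_0(S)/\zeta_0(S-a)$ at the vector $q$. So $q$ is Shearer on $V$ and $Z_{V-a}(q)/Z_V(q)\le1+\mu_a$. Part 1 finishes the proof. ∎

## 5. Lattices

The idea is that near $p_c$, an entropy inequality forces adjacent events to overlap on average. Let $H$ be binary entropy in nats. The lower bound in (3) says
$$\ln(1/p_c)\le d\big(H(1/d)-0.014\big). \tag{7}$$

**Lemma 7.** Let $p'=(1-10^{-5})p_c$. For every directed edge $(u,v)$ of $\mathbb L$ there is a finite set $S$ with $v\in S$, $u\notin S$, and $\xi(S,v)>0.995/d$ at the constant vector $p'$.

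*Proof.* Suppose not. By transitivity, $\xi(S,v)\le0.995/d$ whenever $v$ has a neighbour outside $S$. Put $p''=p'e^{-0.005}/0.995$. Then $p''\ge(1+1.25\cdot10^{-5})p'>p_c$.

Write $\xi''$ for the ratios at $p''$. We show by induction on $|S|$ that $p''$ is Shearer on $S$, and that $\xi''(S,v)\le\xi(S,v)/0.995$ whenever $v$ has a neighbour outside $S$. For such $v$, the product in (5) has at most $d-1$ factors, and each $b_i$ has the neighbour $v\notin S_i$. So
$$\frac{\xi''(S,v)}{\xi(S,v)}\le\frac{p''}{p'}\Big(\frac{1-0.995/d}{1-1/d}\Big)^{d-1}\le\frac1{0.995}.$$
Every nonempty finite $S$ contains such a $v$, and $\xi''(S,v)\le1/d$ gives $Z_S(p'')>0$. This completes the induction and contradicts $p''>p_c$. ∎

**Lemma 8.** Let $f,f'$ be probability densities on a probability space, and let $0<t<1$. Then
$$t\,\mathbb E[f\ln f]+(1-t)\,\mathbb E[f'\ln f']+2\,\mathbb E[ff']\ge H(t)-0.001.$$

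*Proof.* Let $\psi(x)=x\ln x-x+1\ge0$. We claim that $\psi(x)+\psi(y)+8xy\ge0.999$ for $x,y\ge0$. By symmetry assume $x\ge y$. Minimising over $y$ gives $\psi(y)+8xy\ge1-e^{-8x}$. There are three cases.

* If $x\le1/6$, then $\psi(x)+\psi(y)\ge2\psi(1/6)>1$.
* If $1/6\le x\le0.9$, then $\psi(x)\ge(1-x)^2/2\ge e^{-8x}$. The last inequality holds at both endpoints, and $(1-x)^2e^{8x}$ is log-concave.
* If $x\ge0.9$, then $e^{-8x}<0.001$.

Now put $x=tf$ and $y=(1-t)f'$, take expectations, and use $8t(1-t)\le2$. ∎

**Proof of Theorem 4.** Let $\Lambda$ be the given set of events and put $p=p_c+g$. Choose a finite connected set $V\subset\mathbb L$ containing $\Lambda$, its neighbours, and a set from Lemma 7 for each directed edge inside $\Lambda$. We work in the graph induced on $V$.

Using private variables, enlarge each given event to probability exactly $p$. At each vertex of $V\setminus\Lambda$ place an event of probability $p$ on a new private variable. These changes can only increase $N_a$.

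*Step 1: the reduced vector.* Put
$$o_{uv}=\min\Big\{\frac13,\frac{\mathbb P(A_u\cap A_v)}{p^2}\Big\},\qquad \bar o_v=\frac1d\sum_{u\sim v}o_{uv}\quad(v\in\Lambda),$$
and let $o_0=0.005$ and $\lambda=10^{-3}dp_c^4$. Use Theorem 3 with $w_{uv}=p^4o_{uv}^2$. Since $P_v\le dp\le1$, for $v\in\Lambda$ we have
$$q_v\le p-\frac{dp_c^4}{10}\bar o_v^2\le p_c-\frac g4-\lambda(\bar o_v-o_0).$$
Here we used $\bar o_v^2\ge o_0^2+2o_0(\bar o_v-o_0)$. A vertex $v\notin\Lambda$ has an edge with $o_{uv}=1/3$, so $q_v\le p-p^4/90\le p_c-g/4$.

For $0\le\theta\le1$ define
$$r_v(\theta)=\begin{cases}p_c-g/8-\theta\lambda(\bar o_v-o_0),&v\in\Lambda,\\ p_c-g/8,&v\notin\Lambda.\end{cases}$$
All these numbers lie within $10^{-5}p_c$ of $p_c$, and $(1+g/8)q\le r(1)$. By part 2 of Theorem 3, it suffices to show that $r(1)$ is Shearer on $V$.

*Step 2: a critical point.* Suppose it is not. Since $r(0)$ is Shearer, there is a first $\theta^*>0$ at which the property fails. Evaluate everything at $r(\theta^*)$. Then all $Z_T\ge0$, $Z_V=0$, and $dZ_V/d\theta\le0$.

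Moreover $Z_T>0$ for $T\ne V$. Otherwise take a minimal such $T$ with $Z_T=0$, and a vertex $a\in V\setminus T$ adjacent to it. Then (5) gives $Z_{T\cup\{a\}}<0$, which is impossible.

Put $z_v=Z_{V-v}=r_vZ_{V\setminus\Gamma^+(v)}>0$. For adjacent $u,v$, (5) gives $Z_{V-u-v}=z_u+z_v$. Hence
$$t:=\frac{z_v}{z_u+z_v}=\xi(V-u,v).$$
If $u,v\in\Lambda$, Lemma 7 and monotonicity show that both $t$ and $1-t$ are at least $0.995/d$. Therefore
$$H(t)\ge H(1/d)-0.005(\ln d)/d\ge H(1/d)-0.002.$$

*Step 3: entropy.* Let $X_{uv}$ be the block of variables shared by $u$ and $v$. Put $f_{vu}=\mathbb P(A_v\mid X_{uv})/p$ and $D_{vu}=\mathbb E[f_{vu}\ln f_{vu}]$. Then $\mathbb E[f_{vu}f_{uv}]=\mathbb P(A_u\cap A_v)/p^2$.

Write $h=H(1/d)-0.003$, so that $h<2/3$. Every edge inside $\Lambda$ satisfies
$$z_v(D_{vu}+2o_{uv})+z_u(D_{uv}+2o_{uv})\ge h(z_u+z_v).$$
This is Lemma 8 if $o_{uv}<1/3$, and follows from $D_{vu},D_{uv}\ge0$ otherwise. An edge from $v\in\Lambda$ to $u\notin\Lambda$ has $o_{uv}=1/3$, and so satisfies $z_v(D_{vu}+2o_{uv})\ge hz_v$.

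Since $\mathbb L$ is triangle-free, the blocks at $v$ are disjoint. Superadditivity of relative entropy with respect to a product measure gives $\sum_uD_{vu}\le\ln(1/p)$. Summing the edge inequalities and using (7), we get
$$\sum_{v\in\Lambda}z_v\bar o_v\ge0.0055\sum_{v\in\Lambda}z_v.$$
Since every $r_v$ lies within $10^{-5}p_c$ of $p_c$, it follows that
$$\frac{dZ_V}{d\theta}=\lambda\sum_{v\in\Lambda}(\bar o_v-0.005)\frac{z_v}{r_v}>0.$$
This contradicts Step 2. ∎

## 6. Proof of Theorem 5

Let $\pi=1/(2K)$ and $c_0=1-e^{-1/(50K)}$. Choose $k\ge2$ with $\pi c_0\ge2(1-\pi c_0)^{k-1}$, and then choose $t$ large in terms of $k$.

The vertices of $G_n$ form classes $W_1,C_1,\dots,W_n,C_n$, indexed in this order, with $|W_i|=t$ and $|C_i|=k$. Join $W_i$ completely to $C_i$. For $i\ge2$, also join the first vertex $u_i$ of $C_i$ to all of $W_{i-1}$. Let $p$ equal $\pi$ on each $C_i$ and $1/(50Kt)$ on each $W_i$.

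### Every system with probabilities at most $Kp$ is satisfiable

The events in $C=\bigcup_iC_i$ have disjoint variable sets and probability at most $1/2$. Let $\mathbb Q$ be the measure conditioned on avoiding all of them.

Fix $i$. The events in $W_i$ have probability at most $\rho=1/(50t)$ and a common neighbourhood $U$ of size $\ell\le k+1$. For $v\in U$ and $s\in W_i$, let $X_{vs}$ be their shared block of variables, and put
$$f_{vs}=\mathbb P(\bar A_v\mid X_{vs})/\mathbb P(\bar A_v)\le2.$$
These blocks are pairwise disjoint, and $\mathbb Q(A_s)=\mathbb E\big[1_{A_s}\prod_{v\in U}f_{vs}\big]$.

For fixed $v$, the functions $f_{vs}-1$ are projections of $1_{\bar A_v}/\mathbb P(\bar A_v)-1$ onto mutually orthogonal subspaces. Bessel's inequality gives $\sum_s\mathbb E(f_{vs}-1)^2\le1$. So by Chebyshev's inequality, the numbers
$$h_s=\sum_{v\in U}\mathbb P(f_{vs}>1+1/\ell)$$
satisfy $\sum_sh_s\le\ell^3$.

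For fixed $s$, the product $\prod_vf_{vs}$ is at most $2e$ unless two factors exceed $1+1/\ell$. By independence, that has probability at most $h_s^2$. Thus
$$\mathbb Q(A_s)\le2e\rho+2^\ell\min(\rho,h_s^2)\le2e\rho+2^\ell\sqrt\rho\,h_s.$$
For $F_i=\bigcup_{s\in W_i}A_s$ and $t$ large enough, this gives
$$\mathbb Q(F_i)\le\frac e{25}+\frac{2^\ell\ell^3}{\sqrt{50t}}\le\frac18.$$

Under $\mathbb Q$, the blocks $\mathrm{vbl}(v)$ for $v\in C$ and the remaining variables are independent. Hence $F_1,\dots,F_n$ have a path as a dependency graph. The ordinary local lemma with all $x_i=1/2$ shows that they can all be avoided with positive $\mathbb Q$-probability. This proves part 1.

### A slow system

We use modular sums. Parity constraints are also used for lower bounds, in a different regime, in [GHJ].

Put an independent uniform element of $\mathbb Z_{50Kt}$ on every vertex and every edge. Let $A_a$ say that the variables on $a$ and its incident edges sum to one of $50Kt\,p_a$ fixed residues.

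Initially the events are independent. Resampling $a$ makes the sums at all vertices of $\Gamma^+(a)$ independent and uniform, regardless of the past. So the set of violated events is a finite Markov chain. It is absorbed in finite expected time, since each step shrinks the set with positive probability.

Call a set of events *clear* if none of them is violated. Call a state *$i$-active* if its first violated event lies in $W_i$. Let $B_i=\bigcup_{j\le i}(W_j\cup C_j)$. Let $T_i$ be the minimum, over $i$-active states, of the expected time until $B_i$ is clear. Then $T_1\ge1$.

Start from an $i$-active state with $i\ge2$. The algorithm resamples in $W_i$ until $W_i$ is clear, and $B_{i-1}$ stays clear meanwhile. At that moment the events in $C_i$ are violated independently with probability $\pi$. Continue until the state is $i$-active again or $B_i$ is clear, and call this whole period a *round*. Put $c=1-(1-1/(50Kt))^t\ge c_0$.

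* With probability $\pi c$, the event $u_i$ is violated and its resampling produces an $(i-1)$-active state. The round then cannot end before $B_{i-1}$ is clear. So the expected length of the round is at least $\pi cT_{i-1}$.
* Once $W_i$ has been cleared, a violated event in $C_i-u_i$ can be cleared during the round only by resampling it. Each such resampling produces an $i$-active state with probability $c$. So the round ends with $B_i$ clear with probability at most $(1-\pi c)^{k-1}$.

Therefore
$$T_i\ge\pi cT_{i-1}+\big(1-(1-\pi c)^{k-1}\big)T_i.$$
By the choice of $k$, this gives $T_i\ge2T_{i-1}$.

Finally, the last event of $C_n$ is initially violated with probability $\pi$. Clearing it requires resampling either a member of $W_n$, which happens only in an $n$-active state, or the event itself, which produces an $n$-active state with probability $c$. The expected running time is therefore at least $\pi cT_n\ge\pi c_0\,2^{n-1}$. ∎
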